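\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title{A short proof of the maximum likelihood\\ characterization of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gauss recognized the normal law by the maximum likelihood estimator (MLE) of its location parameter. Duerinckx, Ley and Swan proved that every density with a continuous invertible score can be recognized in this way, up to a power, and they found the exact sample size required. We give a short, self-contained proof of their theorem. The required size is the least $n$ for which $u\mapsto-u/(n-1)$ is a strict contraction of the image of the score into itself. The ratio of two scores with the same MLE is invariant under this contraction and has a limit at its fixed point, so it is constant. A single formula provides counterexamples for all smaller sizes. The theorems for scale and one-parameter group families follow by a change of variable.
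\end{abstract}

\section{Introduction}

A parametric model determines its maximum likelihood estimator. An \emph{MLE characterization} is a converse statement, which recovers the model from the estimator, seen as a function of the sample. Such a statement has to say which densities share a given estimator, and how many observations are needed to exclude all the others. In this paper we are concerned with how little work it takes to settle both points.

\subsection{A brief history of the theorem and its proofs}

Gauss \cite{G09} derived the normal law from the requirement that the sample mean be the MLE of location at every sample size. Teicher \cite{T61} obtained the same conclusion from sizes 2 and 3 together, without differentiability. For smooth densities, Azzalini and Genton \cite{AG07} showed that any one size $n\ge3$ is enough and that $n=2$ is not. Their proof is a reduction to Cauchy's functional equation.

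The general theorem is due to Duerinckx, Ley and Swan \cite[Theorem 4.1]{DLS14}. The image of the score may now be bounded or skewed, and its shape dictates the sample size. Their proof begins with a covering lemma on the projections of a hyperplane section of a cube. It then shows that an auxiliary function is odd and satisfies a restricted Cauchy equation on a symmetric interval, quotes the solution of that equation from Acz\'el and Dhombres \cite{AD89}, and extends the solution to skewed images. Minimality of the sample size is argued through two examples. The first, as the authors point out, does not give a density for every target. The second leaves it unchecked that the common root of the two likelihood equations maximizes the new likelihood.

Ley \cite[Section 2.1]{L20} gives a brief account, again through Cauchy's equation, for scores whose image is all of $\R$, and refers to \cite{DLS14} for the general case. Barczy and P\'ales \cite{BP23} solve the equality problem for a much wider class of estimators, assuming agreement at all sample sizes.

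\subsection{Purpose of the paper}

We prove the whole of Theorem 4.1 of \cite{DLS14}, minimality included, from elementary calculus. The characterization comes from two kinds of samples. The first shows that the ratio of the two scores has a limit where the target score vanishes. The second shows that this ratio is invariant under a contraction towards that point. No covering lemma, oddness or theorem on Cauchy's equation is needed, and symmetric, skewed, bounded and unbounded images are handled together.

The individual devices are not new. The function $h=\varphi_g\circ\varphi_f^{-1}$, and the idea of altering it to produce counterexamples, come from \cite{DLS14} and, in the normal case, from \cite{AG07}. Samples with $n-1$ equal observations are those of Gauss \cite[Art.~177]{G09}, who let $n$ vary. We keep $n$ fixed and iterate, as in the usual uniqueness argument for Schr\"oder's equation (see Kuczma \cite{K68}). Integrating a functional equation in one of its variables is also classical; see Shapiro \cite{S73} for a well-known instance. What we add is the observation that the iteration is available exactly from the optimal sample size onwards, and a counterexample valid for every target and every smaller size.

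\subsection{Outline of the paper}

Section \ref{sec:not} fixes the notation. Section \ref{sec:mcss} relates the sample size to a contraction and contains our only lemma. The theorem is stated and proved in Section \ref{sec:loc}, and carried over to other parameters in Section \ref{sec:group}. Examples and final comments occupy Sections \ref{sec:ex} and \ref{sec:disc}.

\section{Notations and generalities on ML estimators}\label{sec:not}

All densities are assumed positive and continuously differentiable on their support, which is $\R$ until Section \ref{sec:group}. The \emph{location score} of $f$ is $\varphi_f=-f'/f$. Given a sample $x_1,\dots,x_n$, the MLE $\hat\theta_f^{(n)}$ maximizes $\theta\mapsto\sum_i\log f(x_i-\theta)$, and so solves the likelihood equation
\begin{equation}\label{eq:lik}
\sum_{i=1}^n\varphi_f(x_i-\theta)=0.
\end{equation}

We call $f$ a \emph{target} if $\varphi_f$ is injective and changes sign. The score of a target is strictly monotone by continuity. It is increasing, since otherwise $f$ would increase near $+\infty$. Its image is therefore an interval
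\[
I=(-a,b),\qquad 0<a,b\le\infty .
\]
The left side of \eqref{eq:lik} then decreases strictly in $\theta$, from positive to negative values. Thus the MLE of a target exists and is the only root of \eqref{eq:lik}.

\section{The minimal covering sample size and a contraction}\label{sec:mcss}

The \emph{minimal covering sample size} of \cite{DLS14} is
\[
N_f=\biggl\lceil 1+\frac{\max(a,b)}{\min(a,b)}\biggr\rceil ,
\]
read as $2$ if both $a$ and $b$ are infinite, and as $\infty$ if just one is. For $n\ge2$ put $q_n=-1/(n-1)$. Since $q_nI=(-b/(n-1),\,a/(n-1))$, we have
\begin{equation}\label{eq:contr}
n\ge N_f\iff \max(a,b)\le(n-1)\min(a,b)\iff q_nI\subseteq I.
\end{equation}
Also, $|q_n|<1$ if and only if $n\ge3$. Hence $n\ge\max\{N_f,3\}$ means that multiplication by $q_n$ is a strict contraction of $I$ into itself.

\begin{lemma}\label{lem}
Let $n\ge3$ and let $h\colon I\to\R$ be a continuous function such that
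\begin{equation}\label{eq:h}
\sum_{i=1}^nh(u_i)=0\qquad\text{whenever } u_1,\dots,u_n\in I\text{ and }\sum_{i=1}^nu_i=0.
\end{equation}
Then $h'(0)$ exists, and $h(u)=h'(0)\,u$ for every $u\in I$ such that $q_nu\in I$.
\end{lemma}

\begin{proof}
The zero tuple gives $h(0)=0$. Fix $\delta>0$ with $[-2\delta,2\delta]\subset I$. For $|s|,|t|\le\delta$, the tuple $(s,-t,t-s,0,\dots,0)$ gives $h(s)=-h(-t)-h(t-s)$. Integrating over $t\in[0,\delta]$, we get
\[
\delta\,h(s)=-\int_{-\delta}^0h(t)\dd t-\int_{-s}^{\delta-s}h(t)\dd t .
\]
The right side is differentiable in $s$, so $h'(0)$ exists.

Now write $q=q_n$ and let $u\ne0$ with $u,qu\in I$. As $-1<q<0$, all the points $v=q^ku$, $k\ge0$, lie between $u$ and $qu$, hence in $I$. For each of them, the tuple $(v,qv,\dots,qv)$ gives $h(qv)=q\,h(v)$. Therefore
\[
\frac{h(u)}{u}=\frac{h(q^ku)}{q^ku}\longrightarrow h'(0)\qquad\text{as }k\to\infty.\qedhere
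\]
\end{proof}

\section{MLE characterization for location parameter families}\label{sec:loc}

We can now state the theorem of Duerinckx, Ley and Swan. We spell out the case of an infinite sample size in the sense in which it is used in \cite[Section 7]{DLS14}.

\begin{theorem}\label{thm}
Let $f$ be a target and let $N=\max\{N_f,3\}$.
\begin{enumerate}
\item[\rm(i)] Let $g$ be a density and let $n\ge N$ be an integer. Then $\hat\theta_f^{(n)}=\hat\theta_g^{(n)}$ on all samples of size $n$ if and only if $g=cf^d$ for some $c,d>0$. When $N=\infty$, the same is true with agreement required at all sample sizes, or just at infinitely many.
\item[\rm(ii)] For every integer $1\le n<N$ there is a density $g$, not of the form $cf^d$, such that $\hat\theta_f^{(n)}=\hat\theta_g^{(n)}$ on all samples of size $n$.
\end{enumerate}
Thus $N$ is the minimal necessary sample size.
\end{theorem}

\begin{proof}
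(i) If $g=cf^d$ with $c,d>0$, the two likelihoods have the same maximizer. Conversely, suppose that the MLEs agree at size $n$. The function $h=\varphi_g\circ\varphi_f^{-1}$ is continuous on $I$. If $u_1,\dots,u_n\in I$ sum to zero, the sample $x_i=\varphi_f^{-1}(u_i)$ has MLE $0$ under $f$, hence under $g$. The likelihood equation for $g$ then gives \eqref{eq:h}.

By \eqref{eq:contr} and Lemma \ref{lem}, $h(u)=du$ on all of $I$, with $d=h'(0)$. This also holds if the MLEs agree at infinitely many sizes, because each $u\in I$ satisfies $q_nu\in I$ for all large $n$. So $\varphi_g=d\varphi_f$, which integrates to $g=cf^d$ with $c>0$. Finally $d>0$, since otherwise $g\ge c$ on the set $\{f\le1\}$, which has infinite measure.

(ii) Put $m=0$ if $n\le2$, and $m=(n-1)\min(a,b)$ if $3\le n<N_f$. By \eqref{eq:contr}, $m<\max(a,b)$. Define
\begin{equation}\label{eq:counter}
h(u)=u\max\{|u|,m\},\qquad
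g(x)=C\exp\biggl(-\int_0^xh\bigl(\varphi_f(y)\bigr)\dd y\biggr).
\end{equation}
The score $\varphi_g=h\circ\varphi_f$ is continuous, strictly increasing and changes sign. Hence $g$ decays at least exponentially in both tails and, for the right constant $C$, is a density and a target. It is not of the form $cf^d$, because $m<\max(a,b)$ makes $h$ nonlinear on $I$.

This $h$ satisfies \eqref{eq:h}. For $n\le2$ the reason is that $h$ is odd. For $n\ge3$, suppose by symmetry that $a\le b$, and let $u_1,\dots,u_n\in I$ sum to zero. Then
\[
-m\le-a<u_i=-\sum_{j\ne i}u_j<(n-1)a=m,
\]
so $\sum_ih(u_i)=m\sum_iu_i=0$. Taking $u_i=\varphi_f(x_i-\hat\theta_f^{(n)})$ in \eqref{eq:h} shows that $\hat\theta_f^{(n)}$ solves the likelihood equation for $g$. Since $g$ is a target, this root is $\hat\theta_g^{(n)}$.
\end{proof}

\begin{remark}
The converse in (i) uses only that $\hat\theta_f^{(n)}$ is a stationary point of the $g$-likelihood, while the likelihood in (ii) has a unique stationary point. It is therefore immaterial whether an MLE is defined as a maximizer or as a root of the likelihood equation.
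\end{remark}

\section{MLE characterization for scale and one-parameter group families}\label{sec:group}

The analogues of Theorem \ref{thm} for other parameters, \cite[Theorems 5.1 and 6.1]{DLS14}, follow from the classical change of variable that turns a flow into a translation.

Let $S$ be an open interval and let $\mathcal H=(H_\theta)_{\theta\in\R}$ be a group of increasing $C^1$ bijections of $S$ with
\[
H_{\theta+\eta}=H_\theta\circ H_\eta,\qquad \partial_\theta H_\theta(x)=U\bigl(H_\theta(x)\bigr),\qquad U\in C^1(S).
\]
A density $f$ on $S$ generates the family $H_\theta'(x)f(H_\theta(x))$, and its $\mathcal H$-score is $\varphi_f^{\mathcal H}=U'+Uf'/f$. Scale families correspond to $H_\theta(x)=\e^\theta x$ and $U(x)=x$, with score $\psi_f=1+xf'/f$.

In the notation of \cite[Section 6]{DLS14} we have taken $T=1$, $U_1=U$ and $U_2=U'$. For continuous $T,U_1,U_2$ this is only a normalization. Indeed, differentiating the first factorization assumed there with respect to $x$ and comparing with the second gives $U_2=U_1'$, and a primitive of $T$ can serve as the parameter.

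\begin{corollary}\label{cor}
Let $f$ be a density on $S$ with injective score $\varphi_f^{\mathcal H}$. Then $U$ has no zero and $\varphi_f^{\mathcal H}$ changes sign. Both parts of Theorem \ref{thm} hold for the MLE of the $\mathcal H$-parameter, with $N_f$ computed from the image of $\varphi_f^{\mathcal H}$ and with $c|U|^{d-1}f^d$ in place of $cf^d$.
\end{corollary}

\begin{proof}
Let $J$ be a component of $\{U\ne0\}$, pick $x_0\in J$ and put $\xi(y)=H_{-y}(x_0)$. This solution of $\xi'=-U(\xi)$ can neither reach a zero of $U$ nor converge to a point of $J$, so it is a diffeomorphism of $\R$ onto $J$. The function $\tilde f=|\xi'|\,(f\circ\xi)=(|U|f)\circ\xi$ is positive, $C^1$ and integrable, and
\[
-\tilde f'/\tilde f=\varphi_f^{\mathcal H}\circ\xi .
\]
A positive integrable function on $\R$ is not monotone, so $\varphi_f^{\mathcal H}$ changes sign in $J$. By injectivity there is at most one such component. Also by injectivity, $U$ cannot vanish on an interval. Hence $\{U\neq0\}=J=S$.

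Since $H_\theta(\xi(y))=\xi(y-\theta)$, the substitution $x=\xi(y)$ turns the family generated by any density $g$ on $S$ into the location family $\tilde g(y-\theta)$. It preserves MLEs, because its Jacobian does not involve $\theta$. The map $g\mapsto\tilde g$ is a bijection onto the densities on $\R$, and $\tilde g=c\tilde f^d$ means $g=c|U|^{d-1}f^d$. Now apply Theorem \ref{thm} to $\tilde f$.
\end{proof}

\begin{remark}\label{rem:half}
In particular, a scale score is never injective on all of $\R$. Suppose instead, as in \cite[Theorem 5.2]{DLS14}, that $f$ and $g$ are densities on $\R$ and that $\psi_f$ is injective on each open half-line. If the scale MLEs agree at a size that suffices for both half-lines, Corollary \ref{cor}, applied to the normalized restrictions, gives $g=c_\pm|x|^{d_\pm-1}f^{d_\pm}$ for $\pm x>0$. Positivity and continuity at $0$ force $d_\pm=1$ and $c_+=c_-$, so $g=f$. The larger of the two half-line sizes is thus sufficient. It need not be minimal; see Section \ref{sec:twopiece}.
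\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Gaussian distribution}

Here $\varphi_f(x)=x$ and $I=\R$, so $N=3$, as in \cite{AG07}. For $n=2$, formula \eqref{eq:counter} gives $g(x)=C\exp(-|x|^3/3)$, whose MLE is the midpoint of the two observations.

\subsection{The Gumbel distribution}

Here $\varphi_f(x)=1-\e^{-x}$ and $I=(-\infty,1)$, so $N=\infty$. For each $n\ge3$, formula \eqref{eq:counter} gives a density proportional to $f^{n-1}$ on $[-\log n,\infty)$, with a lighter left tail. The MLE does not detect the change, because in a sample of size $n$ all residuals $x_i-\hat\theta_f^{(n)}$ exceed $-\log n$.

\subsection{A two-piece Student distribution}\label{sec:twopiece}

Let $f$ be a constant multiple of the function equal to $(1+x^2)^{-1}$ for $x\le0$ and to $(1+x^2)^{-2/3}$ for $x>0$. Then $\psi_f$ maps the negative half-line onto $(-1,1)$ and the positive one onto $(-1/3,1)$, so the half-line sizes are $3$ and $4$. Yet agreement of the scale MLEs at size $3$ already forces $g=f$. It gives $\psi_g=\psi_f$ on the negative half-line, as in Remark \ref{rem:half}. For $x>0$, choose $y<0$ with $\psi_f(y)=-\psi_f(x)/2$. The sample $(x,y,y)$ then gives $\psi_g(x)=-2\psi_g(y)=\psi_f(x)$. The sample size in \cite[Theorem 5.2]{DLS14} should therefore be read as an upper bound.

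\section{Discussion and open problems}\label{sec:disc}

The two terms of $\max\{N_f,3\}$ have separate roles in the proof. The bound $n\ge N_f$ keeps the orbits of $u\mapsto q_nu$ inside the image of the score. The bound $n\ge3$ drives these orbits to the origin and makes $h$ differentiable there.

Like the theorem it proves, our argument requires a differentiable $g$. The variant for merely continuous $g$ in \cite[Theorem 4.2]{DLS14}, which assumes a symmetric target and agreement at two sample sizes, is not reproved here. Whether those two assumptions can be dropped is asked in \cite{DLS14}, and the present proof does not decide it.

\end{document}
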